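\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\allowdisplaybreaks

\begin{document}
\title[The cubic and quintic $U$-operators]{Triangular factorizations of the cubic and quintic $U$-operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The matrices of Atkin's operators $U_3$ and $U_5$ on modular functions are factored into lower triangular, diagonal and upper triangular parts. The diagonal entries are shown to be explicit quotients of factorials, and the triangular factors are shown to be $3$-adically, respectively $5$-adically, close to the identity. This proves a conjecture of Loeffler. The proof rests on a differential equation for the multisections of a modular function and on a differential operator that links successive columns of the factors. A factorization of the same kind is found for the second operator in Watson's proof of Ramanujan's congruences. It leads to a convergent $5$-adic series for the partition numbers in Ramanujan's progressions, with all slopes given in closed form.
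\end{abstract}

\maketitle

\section{Introduction} \label{s1}
Let $q=e^{2\pi i\tau}$ with $|q|<1$, and write $(q;q)_\infty=\prod_{n\ge1}(1-q^n)$ and $\eta(\tau)=q^{1/24}(q;q)_\infty$. In 1919, Ramanujan \cite{ram} stated that the partition function satisfies
\begin{align} \label{rama}
\sum_{n=0}^\infty p(5n+4)q^n=5\frac{(q^5;q^5)_\infty^5}{(q;q)_\infty^6}.
\end{align}
Identity \eqref{rama} is the first step of an iteration. For $\ell\in\{2,3,5,7,13\}$, put
\begin{align*}
\kappa=\frac{12}{\ell-1},\qquad f=\left(\frac{\eta(\ell\tau)}{\eta(\tau)}\right)^{2\kappa},\qquad U\Bigl(\sum a_nq^n\Bigr)=\sum a_{\ell n}q^n,
\end{align*}
and for $\ell=5$ define also
\begin{align*}
Vg=U\left(\frac{\eta(25\tau)}{\eta(\tau)}\,g\right).
\end{align*}
Then \eqref{rama} reads $V1=5f$. We identify $U$ with the matrix $(u_{ij})_{i,j\ge1}$ given by $Uf^j=\sum_iu_{ij}f^i$, and we do the same for $V$. Watson \cite{watson} proved Ramanujan's congruences modulo powers of five by applying $U$ and $V$ in turn and bounding the powers of five in their entries. Atkin \cite{atkin} later simplified and extended the method.

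These bounds make $U$ a compact operator. Let $v$ be the valuation on $\C_\ell$ with $v(\ell)=1$. For rational $r$ with $0<r<\ell/(\ell+1)$, choose $c\in\C_\ell$ with $v(c)=\kappa r$. The Banach space $S(r)$ with orthonormal basis $(cf)^i$, $i\ge1$, is the space of $r$-overconvergent cusp forms of weight zero and level one \cite{loeffler}. Gouv\^ea and Mazur \cite{gm}, after experiments with $\ell=5$, asked whether an overconvergent form is the sum of its expansion in eigenfunctions of $U$. Lower bounds for the valuations of the $u_{ij}$ do not answer this question, and they do not determine the valuations of the eigenvalues.

For $\ell=2$, Buzzard and Calegari \cite{bc} determined these valuations by finding an exact factorization $U=ADB$, with $A$ lower triangular, $D$ diagonal and $B$ upper triangular. Loeffler \cite{loeffler} deduced from their factorization that the eigenfunctions form an orthonormal basis of $S(r)$ when $r$ is near $1/2$. From numerical data he conjectured a similar factorization for $\ell=3$ and $\ell=5$, with explicit diagonal entries and with $A$ and $B$ congruent to the identity on $S(r)$ for $r$ in an interval around $1/2$. The conjecture predicts in particular that the leading minors of $U$ are products of small primes. For $\ell=5$, the second of them is
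\begin{align*}
\det\begin{pmatrix}315&520\\32500&511875\end{pmatrix}=5^5\cdot11\cdot13\cdot17\cdot19.
\end{align*}
The valuations of the predicted diagonal entries agree with the slopes conjectured by Clay \cite{clay}. Slopes have since been studied in much greater generality through the ghost conjecture of Bergdall and Pollack \cite{bp}, which Liu, Truong, Xiao and Zhao \cite{ltxz} proved for generic, locally reducible residual representations when $\ell\ge11$. That theory concerns valuations and does not evaluate the minors. To our knowledge, both cases of Loeffler's conjecture have remained open. Our main theorem proves them.

\begin{thm} \label{main}
Let $\ell\in\{3,5\}$. Then $U=ADB$, where $A$ is lower triangular, $B$ is upper triangular, both have rational entries and ones on the diagonal, and $D=\operatorname{diag}(D_1,D_2,\ldots)$ is given by
\begin{align} \label{dform}
D_n=\frac{3^{3n}(6n)!\,(2n)!\,n!}{2\,(3n)!^3}\quad(\ell=3),\qquad
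D_n=\frac{5^{2n}(10n)!\,(3n)!^2\,n!}{3\,(5n)!^3\,(2n)!}\quad(\ell=5).
\end{align}
Moreover,
\begin{align} \label{bounds}
v(A_{ij})\ge\frac{2\kappa}{3}(i-j),\qquad v(B_{ij})\ge-\frac{\kappa}{3}(j-i).
\end{align}
In particular, $\|A-I\|<1$ and $\|B-I\|<1$ on $S(r)$ whenever $1/3<r<2/3$.
\end{thm}

Watson's second operator has a factorization of the same shape.

\begin{thm} \label{mainv}
Let $\ell=5$. Then $V=A'D'B'$, where $A'$ and $B'$ have the properties stated for $A$ and $B$ in Theorem \ref{main}, and $D'$ is diagonal with entries
\begin{align*}
D'_n=\frac{720^n}{5}\prod_{m=1}^n\frac{(6m+1)(6m-1)(6m-5)(6m-7)}{(5m+1)(5m-2)(5m-3)(5m-6)}.
\end{align*}
\end{thm}

The two theorems are proved together. In Section \ref{s2}, each column of $B^{-1}$ is identified with a modular function that has one multisection vanishing to high order. We show that the Wronskian of this function and its multisections is forced by its weight. In Section \ref{s3}, this determines a linear differential equation completely. In Section \ref{s4}, we construct a differential operator, independent of the column, which satisfies a three-term recurrence with consecutive columns. The recurrence gives the diagonal entries, and in Section \ref{s5} it also gives \eqref{bounds}.

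Wronskians are a standard source of modular differential equations \cite{mms,mason}. The use of monodromy to obtain recurrences for Pad\'e-type approximations goes back to Riemann and was developed by Chudnovsky \cite{chud}. The equations that arise here have the local types of rigid systems in Simpson's list \cite{simpson}, although the proofs do not use the theory of such systems.

Section \ref{s6} contains the spectral consequences. The first gives the leading $\ell$-adic digit of every eigenvalue, and so refines Clay's formula for the slopes.

\begin{cor} \label{specu}
Let $\ell\in\{3,5\}$ and $1/3<r<2/3$. Then $S(r)$ has an orthonormal basis of eigenfunctions of $U$. The eigenvalues $\lambda_1,\lambda_2,\ldots$ are simple, and
\begin{align*}
\lambda_n&\in-(-9)^n\left(\frac{(2n)!}{n!}\right)^2(1+3\Z_3)&&(\ell=3),\\
\lambda_n&\in2(-5)^n\left(\frac{(3n)!}{n!}\right)^2(1+5\Z_5)&&(\ell=5).
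\end{align*}
\end{cor}

Calegari \cite{aws} proposed expansions in eigenfunctions as $\ell$-adic counterparts of Rademacher's exact formula. Theorems \ref{main} and \ref{mainv} together give such an expansion for the partition function.

\begin{cor} \label{specp}
Let $\ell=5$ and $1/3<r<2/3$. Then $S(r)$ has an orthonormal basis of eigenfunctions of $UV$. The eigenvalues $\Lambda_n\in D_nD_n'(1+5\Z_5)$ are simple, and their valuations $2,7,9,15,19,\ldots$ are given by
\begin{align} \label{slopes}
v(\Lambda_n)=2n-1+2v\left(\frac{(6n)!}{(2n)!}\right)+v\left(\frac{6n+1}{6n-1}\right).
\end{align}
There are numbers $\alpha_n(k)\in\C_5$, which tend to zero uniformly in $k$ as $n\to\infty$, such that
\begin{align} \label{exact}
p\left(\frac{25^m(24k-1)+1}{24}\right)=\sum_{n=1}^\infty\alpha_n(k)\Lambda_n^{m-1},\qquad k,m\ge1.
\end{align}
\end{cor}

The primes $7$ and $13$ are not treated here. For them the weight no longer determines the Wronskian.

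\section{Multisections and their Wronskian} \label{s2}
We handle three cases at once. Each is specified by a prime $\ell$, an operator $T$, an exponent $\sigma$, and a set $K$ of representatives for the nonzero residues modulo $\ell$:
\begin{align*}
\begin{array}{c|cccc}
 &\ell&T&\sigma&K\\ \hline
\text{I}&3&U&0&\{1,2\}\\
\text{II}&5&U&0&\{1,2,3,4\}\\
\text{III}&5&V&1/6&\{2,3,4,6\}
\end{array}
\end{align*}
Until Section \ref{s6}, the letters $A,D,B$ refer to the factors of $T$ in all three cases.

The function $x=1/f$ is a Hauptmodul for $\Gamma_0(\ell)$, with its pole at $\infty$ and its zero at the cusp $0$. In case III we take $x^{1/6}=\eta(\tau)/\eta(5\tau)$. The space $\mathcal X=x^\sigma\C[x,x^{-1}]$ consists of the holomorphic functions on the upper half-plane that are meromorphic at the cusps and transform under $\Gamma_0(\ell)$ with the same character as $x^\sigma$. The transformation formula for $\eta$ gives
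\begin{align} \label{fricke}
x^{m+\sigma}(-1/\tau)=\ell^{\kappa(m+\sigma)}f^{m+\sigma}(\tau/\ell),\qquad m\in\Z.
\end{align}
Since $(\ell+1)\sigma\in\Z$, the exponents of $q$ in \eqref{fricke} lie in $-\sigma+\ell^{-1}\Z$. Each $P\in\mathcal X$ therefore has a dissection
\begin{align} \label{dissect}
P(-1/\tau)=\ell^{\kappa\sigma}\Bigl(R[P]+\sum_{k\in K}Y_k[P]\Bigr),
\end{align}
where the exponents in $R[P]$ lie in $-\sigma+\Z$ and those in $Y_k[P]$ lie in $k/\ell-\sigma+\Z$. By \eqref{fricke}, for every Laurent polynomial $Q$,
\begin{align} \label{rt}
R[x^\sigma Q(x)]=x^\sigma\,T\bigl(Q(\ell^\kappa f)\bigr).
\end{align}
In case III this uses $\eta(25\tau)/\eta(\tau)=f^{1/6}(5\tau)f^{1/6}(\tau)$.

We write $\ord$ for the least exponent of $q$ in a series, and we set
\begin{align*}
\mathcal P=\bigl\{P\in\mathcal X:\ \ord R[P]\ge-\sigma,\quad \ord Y_k[P]\ge k/\ell-\sigma\ \text{ for }k\in K\bigr\}.
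\end{align*}

\begin{lem} \label{pzero}
Put $P_0=1$ and $D_0=1$ in cases I and II, and put $P_0=x^{1/6}(1+25/x)$ and $D_0=1/5$ in case III. Then
\begin{align*}
\mathcal P=\C P_0\oplus x^{1+\sigma}\C[x],\qquad R[P_0]=D_0P_0.
\end{align*}
\end{lem}
\begin{proof}
In cases I and II, the conditions defining $\mathcal P$ say that $P$ is holomorphic at the cusp $0$, and both claims are immediate. In case III, they say that $\ord P(-1/\tau)\ge-1/6$ and that $q^{1/30}$ does not occur in $P(-1/\tau)$. The first condition means that $P\in x^{-5/6}\C[x]$. By \eqref{fricke}, the powers $x^{m+1/6}$ with $m\ge1$ do not contribute to the coefficient of $q^{1/30}$, while $ax^{1/6}+bx^{-5/6}$ contributes $\sqrt5\,(a-b/25)$. This proves the first claim.

For the second, we use \eqref{rama} and the classical identity $U\bigl((q;q)_\infty^5\bigr)=(q;q)_\infty^6/(q^5;q^5)_\infty$; see \cite[Corollary 5.1 and Theorem 6.2]{huber} for both. They say that $V1=5f$ and $V(1/f)=1$. Hence $V\bigl(1+1/(5f)\bigr)=(1+25f)/5$, and \eqref{rt} applies.
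\end{proof}

Let $E_6$ be the normalized Eisenstein series of weight six.

\begin{lem} \label{wron}
For each $n\ge1$ there is a unique $P_n=x^{n+\sigma}+\cdots\in x^{1+\sigma}\C[x]$, with highest term $x^{n+\sigma}$, such that $\ord R[P_n]\ge n-\sigma$. It satisfies
\begin{align} \label{orders}
\ord R[P_n]=n-\sigma,\qquad \ord Y_k[P_n]=k/\ell-\sigma\quad(k\in K).
\end{align}
The functions $P_n$, $R[P_n]$ and $Y_k[P_n]$ form a basis of a space $\mathcal Y_n$ that is stable under $SL(2,\Z)$. Their Wronskian with respect to $\tau$ is a nonzero multiple of $\eta^{24}$ if $\ell=3$, and of $\eta^{48}E_6$ if $\ell=5$.
\end{lem}
\begin{proof}
Every $P\in x^{1+\sigma}\C[x]$ vanishes at the cusp $0$, so $\ord R[P]\ge1-\sigma$. The inequality $\ord R[P]\ge n-\sigma$ is thus a set of $n-1$ linear conditions, and it has a nonzero solution $P$ whose highest term is a multiple of $x^{d+\sigma}$ with $1\le d\le n$. Fix any such solution.

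Consider the $\ell+1$ functions $P\circ\gamma$, where $\gamma$ runs over representatives for $\Gamma_0(\ell)\backslash SL(2,\Z)$. They are linearly independent, because $P\circ\gamma$ is unbounded at the cusp $\gamma^{-1}\infty$, where all the others vanish. Their span is stable under $SL(2,\Z)$. We may take them to be $P(\tau)$ and $P(-1/(\tau+i))$ for $0\le i<\ell$. By \eqref{dissect}, the functions $P$, $R[P]$ and $Y_k[P]$ then form another basis of the span.

The Wronskian $W$ of this basis is nonzero and holomorphic on the upper half-plane. It transforms with weight $\ell(\ell+1)$ and a character of $SL(2,\Z)$. The members of the basis have distinct orders, so $\ord W$ is the sum of those orders. This sum is an integer, and
\begin{align} \label{count}
\ord W\ge(-d-\sigma)+(n-\sigma)+\sum_{k\in K}\Bigl(\frac k\ell-\sigma\Bigr)=n-d+\frac{\ell-1}{2}.
\end{align}
The character is trivial on $\tau\mapsto\tau+1$, and is therefore trivial. A modular form of weight $12$ and order at least $1$ is a multiple of $\eta^{24}$. A modular form of weight $30$ and order at least $2$ is a multiple of $\eta^{48}E_6$. Hence $\ord W=(\ell-1)/2$. It follows that $d=n$ and that equality holds in \eqref{count}, which gives \eqref{orders}. Since every nonzero solution has $d=n$, the solution is unique up to a constant factor.
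\end{proof}

For $n\ge0$, write $R_n=R[P_n]=\delta_nq^{n-\sigma}+\cdots$, and define $D_n$ by
\begin{align} \label{delta}
\delta_n=\ell^{\kappa n}D_n.
\end{align}
These numbers are nonzero, and $D_0$ is the number in Lemma \ref{pzero}. If $P_n=x^\sigma Q_n(x)$ with $n\ge1$, then \eqref{rt} becomes
\begin{align} \label{ldu}
T\bigl(\ell^{-\kappa n}Q_n(\ell^\kappa f)\bigr)=D_n\cdot\frac{x^{-\sigma}R_n}{\delta_n}.
\end{align}
The argument of $T$ is a monic polynomial of degree $n$ in $f$ with no constant term. We take its coefficients as the $n$th column of $B^{-1}$. The last factor in \eqref{ldu} is a power series $f^n+O(f^{n+1})$, and we take its coefficients as the $n$th column of $A$. Then \eqref{ldu} says that $T=ADB$. All entries are rational, since $Q_n$ is the unique solution of a linear system over $\Q$. Finally, $D_1$ is the coefficient of $q$ in $Tf$, so that
\begin{align} \label{done}
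D_1=90,\ 315,\ 140\qquad\text{in cases I, II, III, respectively.}
\end{align}

\section{A differential equation for the multisections} \label{s3}
Let $J=q^{-1}+744+\cdots$ be the modular invariant, and put
\begin{align*}
z=\frac{J}{1728},\qquad\theta=z\frac{d}{dz}-\sigma,
\end{align*}
so that $\theta z^{t+\sigma}=tz^{t+\sigma}$. We will use the polynomials
\begin{align*}
\chi(t)=\prod_{k\in K}\Bigl(t+\frac k\ell\Bigr),\qquad e(t)=\prod_{k=0}^{\ell-3}\Bigl(t+\sigma-\frac k3\Bigr).
\end{align*}
The following calculation at $z=1$ will be needed twice.

\begin{lem} \label{local}
Let $L=z^{-1}F_0(\theta)+F_1(\theta)+zF_2(\theta)$, where $F_0$ and $F_2$ are monic polynomials of degree $m\ge4$, and suppose that
\begin{gather*}
F_2+F_0=2t^m+s_1t^{m-1}+\cdots,\qquad F_2-F_0=d_1t^{m-1}+d_2t^{m-2}+\cdots,\\
F_0+F_1+F_2=\alpha t^{m-2}+\beta t^{m-3}+\cdots.
\end{gather*}
Put $w=\log z$ and $h=\nu-m+2$. Then
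\begin{align*}
z^{-\sigma}L(z^\sigma w^\nu)=\nu(\nu-1)\cdots(\nu-m+4)\Bigl((h+1)I_0(\nu)w^h+I_1(\nu)w^{h+1}\Bigr)+O(w^{h+2}),
\end{align*}
where
\begin{align*}
I_0(\nu)=h(h-1)+d_1h+\alpha,\qquad I_1(\nu)=\tfrac12s_1h(h+1)+d_2(h+1)+\beta.
\end{align*}
\end{lem}
\begin{proof}
With $\partial=d/dw$, we have
\begin{align*}
z^{-\sigma}Lz^\sigma=(F_0+F_1+F_2)(\partial)+(\cosh w-1)(F_2+F_0)(\partial)+(\sinh w)(F_2-F_0)(\partial).
\end{align*}
The terms that lower the exponent of $w$ by $m-2$ are $w^2\partial^m+d_1w\partial^{m-1}+\alpha\partial^{m-2}$. Those that lower it by $m-3$ are $\frac12s_1w^2\partial^{m-1}+d_2w\partial^{m-2}+\beta\partial^{m-3}$. All other terms lower it by at most $m-4$.
\end{proof}

\begin{thm} \label{ode}
For $n\ge1$, the space $\mathcal Y_n$ is annihilated by $z^{-1}F_0(\theta)+F_1(\theta)+zF_2(\theta)$, where
\begin{align*}
F_0(t)=\prod_{k=0}^{\ell}\Bigl(t+\sigma-\frac k3\Bigr),\qquad F_1(t)=e(t)C_n(t),\qquad F_2(t)=(t^2-n^2)\chi(t),
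\end{align*}
and
\begin{align*}
C_n(t)=\begin{cases}
-2t^3+t^2-\frac{25}{36}t+\frac{7}{72}+n^2\bigl(t+\frac12\bigr)&\text{in case I},\\[2pt]
-2t^3+t^2-\frac{13}{20}t+\frac{3}{40}+n^2\bigl(t+\frac12\bigr)&\text{in case II},\\[2pt]
-2t^3-\frac15t-\frac1{25}+n^2(t+1)&\text{in case III}.
\end{cases}
\end{align*}
\end{thm}
\begin{proof}
Put $m=\ell+1$, and let $M=\theta^m+\cdots$ be the operator with solution space $\mathcal Y_n$. This space is stable under $SL(2,\Z)$ and consists of algebraic functions of $z$. Hence $M$ is Fuchsian, with coefficients in $\C(z)$. By Lemma \ref{wron}, the Wronskian has no zero except possibly above $z=1$. The only singular points of $M$ are therefore $0$, $1$ and $\infty$. Since $M$ is written in terms of $\theta$, its coefficients are holomorphic at $0$ and $\infty$.

We first find the exponents. The orders of vanishing attained by $\mathcal Y_n$ at $\tau=e^{2\pi i/3}$ are $0,1,\ldots,\ell$. At $\tau=i$ they are $0,1,2,3$ if $\ell=3$. They are $0,1,2,3,4,6$ if $\ell=5$, because $E_6$ has a simple zero there. Decompose $\mathcal Y_n$ under the stabilizers of these two points. We obtain solutions in $z^{k/3}(1+z\C[[z]])$ for $0\le k\le\ell$, and solutions in $w^\nu(1+w\C[[w]])$ for
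\begin{align} \label{expo}
\nu=0,1,\ldots,\ell-2,\qquad\nu=\tfrac12,\ \tfrac32.
\end{align}

The first $m-2$ solutions in \eqref{expo} are annihilated by a monic operator of order $m-2$ that is nonsingular at $z=1$. Locally, $M$ is the product of a second order operator with a regular singularity and this operator. Its coefficients thus have poles of order at most two at $z=1$. Consequently
\begin{align*}
z^{-1}(z-1)^2M=z^{-1}F_0(\theta)+F_1(\theta)+zF_2(\theta)
\end{align*}
for polynomials $F_i$ of degree $m$, with $F_0$ and $F_2$ monic. The exponents at $0$ determine $F_0$. The exponents at $\infty$, which are given by \eqref{orders} and $\ord P_n=-n-\sigma$, determine $F_2$.

It remains to find $F_1$. For $k\le\ell-3$, substitute the solution $z^{k/3}(1+az+\cdots)$ and take the coefficient of $z^{k/3}$. This gives $F_1(k/3-\sigma)+aF_0(k/3+1-\sigma)=0$. The second term vanishes, so $F_1$ is the product of $e$ and a cubic. The cubic is determined by the four leading coefficients of $F_1$.

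The coefficient of $\theta^{m-1}$ in $M$ has at most a simple pole at $z=1$. Thus $F_0+F_1+F_2$ has degree at most $m-2$, and Lemma \ref{local} applies. By \eqref{expo}, $I_0(1/2)=I_0(3/2)=0$. Substituting the solution with exponent $1/2$ then gives $I_1(1/2)=0$. Therefore
\begin{align*}
\alpha&=\tfrac34,&\beta&=\tfrac12d_2-\tfrac38s_1&&(m=4),\\
\alpha&=\tfrac{35}4,&\beta&=\tfrac52d_2-\tfrac{35}8s_1&&(m=6).
\end{align*}
In the three cases, $(s_1,d_2)$ equals $(-1,-1-n^2)$, $(-3,-\frac{362}{45}-n^2)$ and $(-1,-\frac{449}{180}-n^2)$. Subtracting $F_0+F_2$ from $\alpha t^{m-2}+\beta t^{m-3}+\cdots$, we find that $F_1$ begins, respectively, with
\begin{align*}
&-2t^4+t^3+\bigl(n^2-\tfrac{25}{36}\bigr)t^2+\bigl(\tfrac12n^2+\tfrac7{72}\bigr)t,\\
&-2t^6+3t^5+\bigl(n^2-\tfrac{377}{180}\bigr)t^4+\bigl(\tfrac{341}{360}-\tfrac12n^2\bigr)t^3,\\
&-2t^6+t^5+\bigl(n^2-\tfrac{13}{90}\bigr)t^4+\bigl(\tfrac12n^2+\tfrac{29}{900}\bigr)t^3.
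\end{align*}
Division by $e(t)$ gives the stated cubics.
\end{proof}

\section{A three-term recurrence and the diagonal factor} \label{s4}
We now connect different values of $n$. Define
\begin{align*}
\mathcal S=z^{-1}S_0(\theta)+S_1(\theta)+z\chi(\theta),
\end{align*}
where
\begin{align*}
\text{I:}&&S_0&=0,&S_1&=-t^2-\tfrac12t,\\
\text{II:}&&S_0&=t\,e(t),&S_1&=-2t^4-t^3-\tfrac{157}{180}t^2-\tfrac{67}{360}t,\\
\text{III:}&&S_0&=\bigl(t+\tfrac12\bigr)e(t),&S_1&=-2t^4-3t^3-\tfrac{391}{180}t^2-\tfrac{1487}{1800}t.
\end{align*}

\begin{lem} \label{holo}
The operator $\mathcal S$ maps holomorphic functions on the upper half-plane to holomorphic functions.
\end{lem}
\begin{proof}
Only the points above $z=0$ and $z=1$ need attention. Above $z=0$, a holomorphic function is a power series in $z^{1/3}$, and $S_0(\theta)$ annihilates $1$, $z^{1/3}$ and $z^{2/3}$. No pole is created there.

Above $z=1$, a holomorphic function is a power series in $(z-1)^{1/2}$, or equivalently $z^\sigma$ times a power series in $w^{1/2}$. In case I, the claim follows from the identity
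\begin{align} \label{cubic}
\mathcal S(z-1)^\nu=\chi(\nu)(z-1)^{\nu+1}+\bigl(2\nu^2+\tfrac12\nu+\tfrac29\bigr)(z-1)^\nu+\nu\bigl(\nu-\tfrac12\bigr)(z-1)^{\nu-1}.
\end{align}
In cases II and III, we apply Lemma \ref{local} with $m=4$. Integral powers of $w$ create no pole, and neither do the powers $w^\nu$ with $\nu\ge5/2$. In both cases $d_1=3$ and $\alpha=3/4$, while $(s_1,d_2,\beta)$ is $(1,\frac{53}{45},\frac{77}{360})$ in case II and $(3,\frac{313}{90},\frac{221}{360})$ in case III. Hence $I_0(1/2)=I_0(3/2)=I_1(1/2)=0$, which disposes of $w^{1/2}$ and $w^{3/2}$.
\end{proof}

\begin{thm} \label{recur}
For each $n\ge1$ there is a constant $b_n$ such that
\begin{align} \label{three}
1728(\mathcal S-b_n)P_n=\chi(n)P_{n+1}+\chi(-n)\frac{\delta_n}{\delta_{n-1}}P_{n-1}.
\end{align}
The functions $R_n$ satisfy the same recurrence.
\end{thm}
\begin{proof}
The coefficients of $\mathcal S$ are rational functions of $z$, so $\mathcal S$ commutes with the action of $SL(2,\Z)$. By Lemma \ref{holo}, it maps $\mathcal X$ to itself. It preserves the classes modulo $\Z$ of the exponents of $q$, and so it commutes with $R$ and with each $Y_k$.

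If a series begins with $z^{t+\sigma}$, then its image under $\mathcal S$ is $\chi(t)z^{t+1+\sigma}+O(z^{t+\sigma})$. Since $\chi(-k/\ell)=0$, we have
\begin{align*}
\ord Y_k[\mathcal SP_n]\ge k/\ell-\sigma,\qquad\ord R[\mathcal SP_n]\ge n-1-\sigma.
\end{align*}
Thus $\mathcal SP_n\in\mathcal P$. By Lemma \ref{pzero} and the order of its pole at $\infty$, it is a linear combination of $P_0,\ldots,P_{n+1}$. Because $\ord R_i=i-\sigma$ for every $i\ge0$, only $P_{n-1}$, $P_n$ and $P_{n+1}$ can occur. The coefficient of $P_{n+1}$ is read from the leading term of $\mathcal SP_n$. The coefficient of $P_{n-1}$ is read from the leading term of $\mathcal SR_n$, after applying $R$ to the relation.
\end{proof}

\begin{thm} \label{ratio}
For $n\ge2$,
\begin{align} \label{rat}
\frac{D_n}{D_{n-1}}=\begin{cases}
\dfrac{144(6n-1)(6n-5)(2n-1)^2}{(3n-1)^2(3n-2)^2}&\text{in case I},\\[12pt]
\dfrac{720(10n-1)(10n-3)(10n-7)(10n-9)(3n-1)^2(3n-2)^2}{(5n-1)^2(5n-2)^2(5n-3)^2(5n-4)^2}&\text{in case II},\\[12pt]
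\dfrac{720(6n+1)(6n-1)(6n-5)(6n-7)}{(5n+1)(5n-2)(5n-3)(5n-6)}&\text{in case III}.
\end{cases}
\end{align}
\end{thm}
\begin{proof}
The polynomial $\chi$ has no integral root, so we may expand $P_n$ at $z=\infty$ in the form
\begin{align*}
\frac{P_n}{1728^{n+\sigma}}=z^{n+\sigma}+\frac{y_1(n)}{\chi(n-1)}z^{n-1+\sigma}+\frac{y_2(n)}{\chi(n-1)\chi(n-2)}z^{n-2+\sigma}+\cdots.
\end{align*}
Substitution in Theorem \ref{ode} gives
\begin{align} \label{ys}
\begin{split}
(2n-1)y_1(n)&=e(n)C_n(n),\\
4(n-1)y_2(n)&=F_0(n)\chi(n-1)+e(n-1)C_n(n-1)y_1(n).
\end{split}
\end{align}
These equations determine $y_1(n)$ for $n\ge1$ and $y_2(n)$ for $n\ge2$. Put
\begin{align} \label{mu}
\mu_n=\frac{\chi(n-1)\chi(-n)}{1728^2}\cdot\frac{\delta_n}{\delta_{n-1}}.
\end{align}
The coefficients of $z^{n+\sigma}$ and $z^{n-1+\sigma}$ in \eqref{three} show that
\begin{align} \label{bmu}
\begin{split}
b_n&=S_1(n)+y_1(n)-y_1(n+1),\\
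\mu_n&=S_0(n)\chi(n-1)+\bigl(S_1(n-1)-b_n\bigr)y_1(n)+y_2(n)-y_2(n+1).
\end{split}
\end{align}
We expand the polynomials in \eqref{ys} and \eqref{bmu}. The formulas for $\mu_n$ below hold for $n\ge2$, and the others hold for $n\ge1$. In case I,
\begin{align*}
y_1(n)&=-\tfrac12n\bigl(n^2-n+\tfrac7{36}\bigr),\qquad b_n=\tfrac12n^2+\tfrac7{72},\\
y_2(n+1)&=\tfrac18(n+1)\bigl(n^5-\tfrac12n^4-\tfrac{11}{18}n^3+\tfrac{11}{36}n^2+\tfrac{49}{1296}n-\tfrac5{288}\bigr),\\
16\mu_n&=\bigl(n-\tfrac12\bigr)^2\bigl(n-\tfrac16\bigr)\bigl(n-\tfrac56\bigr).
\end{align*}
In case II,
\begin{align*}
y_1(n)&=-\tfrac12e(n)\bigl(n^2-n+\tfrac3{20}\bigr),\qquad b_n=\tfrac12n^4+\tfrac{67}{360}n^2+\tfrac1{60},\\
y_2(n+1)&=\tfrac18e(n+1)\bigl(n-\tfrac13\bigr)\bigl(n-\tfrac23\bigr)\bigl(n^5-\tfrac12n^4-\tfrac7{10}n^3+\tfrac7{20}n^2+\tfrac9{400}n-\tfrac{189}{20000}\bigr),\\
16\mu_n&=\bigl(n-\tfrac13\bigr)^2\bigl(n-\tfrac23\bigr)^2\bigl(n-\tfrac1{10}\bigr)\bigl(n-\tfrac3{10}\bigr)\bigl(n-\tfrac7{10}\bigr)\bigl(n-\tfrac9{10}\bigr).
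\end{align*}
In case III,
\begin{align*}
y_1(n)&=-\tfrac12\bigl(n^2-\tfrac1{36}\bigr)\bigl(n^3-n^2+\tfrac15n+\tfrac1{25}\bigr),\qquad b_n=\tfrac12n^4+\tfrac{31}{360}n^2+\tfrac{211}{1800},\\
y_2(n+1)&=\tfrac18e(n)\bigl(n+\tfrac56\bigr)\bigl(n+\tfrac76\bigr)\bigl(n^5+n^4-\tfrac35n^3-\tfrac{13}{25}n^2+\tfrac2{25}n+\tfrac{48}{625}\bigr),\\
16\mu_n&=\bigl(n^2-\tfrac1{36}\bigr)\bigl(n-\tfrac56\bigr)\bigl(n-\tfrac76\bigr)\bigl(n-\tfrac15\bigr)\bigl(n-\tfrac25\bigr)\bigl(n-\tfrac35\bigr)\bigl(n-\tfrac45\bigr).
\end{align*}
By \eqref{delta} and \eqref{mu},
\begin{align*}
\frac{D_n}{D_{n-1}}=\frac{1728^2\mu_n}{\ell^\kappa\chi(n-1)\chi(-n)}.
\end{align*}
Inserting the three values of $\mu_n$ yields \eqref{rat}.
\end{proof}

The expressions in \eqref{dform} and in Theorem \ref{mainv} have the initial values \eqref{done} and the successive quotients \eqref{rat}. The diagonal factors are therefore as claimed.

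\section{Bounds for the triangular factors} \label{s5}
Put $\rho=2\kappa/3$, so that $\rho=4$ for $\ell=3$ and $\rho=2$ for $\ell=5$. The denominators in \eqref{rat} are $\ell$-adic units. Also $D_1/D_0$ equals $90$, $315$ or $700$. In all three cases it follows that
\begin{align} \label{gap}
v(\delta_n/\delta_{n-1})\ge2\rho,\qquad n\ge1.
\end{align}
We use the classical parameterizations of $J$ by $x$ (see \cite{maier}) to define
\begin{align*}
X&=J-1728=x\Bigl(1-\frac{2\cdot3^5}{x}-\frac{3^9}{x^2}\Bigr)^2&&(\ell=3),\\
X&=J=x\Bigl(1+\frac{2\cdot5^3}{x}+\frac{5^5}{x^2}\Bigr)^3&&(\ell=5).
\end{align*}
Let $\mathcal O=\Z_\ell[[\ell^\rho/x]]$. Then $X/x\in1+(\ell^\rho/x)\mathcal O$, and hence $\mathcal O=\Z_\ell[[\ell^\rho/X]]$. Since $\sigma\in\Z_\ell$, we also have $X^{m+\sigma}\mathcal O=x^{m+\sigma}\mathcal O$ for every $m\in\Z$.

\begin{lem} \label{integral}
For all $n\ge0$, we have $P_n\in x^{n+\sigma}\mathcal O$ and $R_n/\delta_n\in x^{-n+\sigma}\mathcal O$.
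\end{lem}
\begin{proof}
Put $\mathcal K_n=1728\,\ell^{\ell-1}(\mathcal S-b_n)$ for $n\ge1$. For $m\in\Z$, let $a_m=\prod_{k\in K}(\ell m+k)$, which is an $\ell$-adic unit. We claim that
\begin{align} \label{tri}
\mathcal K_nX^{m+\sigma}=a_mX^{m+1+\sigma}+a'X^{m+\sigma}+a''X^{m-1+\sigma},\qquad v(a')\ge\rho,\quad v(a'')\ge2\rho.
\end{align}
For $\ell=5$, we have $a'=1728\cdot5^4(S_1(m)-b_n)$ and $a''=1728^2\cdot5^4S_0(m)$. Here $25S_1(m)$, $25b_n$ and $S_0(m)$ are $5$-adic integers. For $\ell=3$, identity \eqref{cubic} gives
\begin{align*}
a'=1728\cdot9\bigl(2m^2+\tfrac12m-\tfrac12n^2+\tfrac18\bigr),\qquad a''=1728^2\cdot9\,m\bigl(m-\tfrac12\bigr).
\end{align*}
This proves \eqref{tri}. In particular, $\mathcal K_n$ maps $X^{m+\sigma}\mathcal O$ into $X^{m+1+\sigma}\mathcal O$.

The first assertion of the lemma holds for $P_0$ and for $P_1=x^{1+\sigma}$. Recurrence \eqref{three} reads
\begin{align*}
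a_nP_{n+1}=\mathcal K_nP_n-a_{-n}\frac{\delta_n}{\delta_{n-1}}P_{n-1},
\end{align*}
so the assertion follows for all $n$ by \eqref{gap} and induction.

For the second assertion, write $R_n/\delta_n=\sum_{d\ge0}r_d(n)X^{\sigma-n-d}$, and put $r_d(n)=0$ for $d<0$. We must show that $v(r_d(n))\ge\rho d$. This holds for $d=0$, since $r_0(n)=1$. It holds for $n=0$, since $R_0/\delta_0=P_0$. For $n\ge1$, Theorem \ref{recur} gives
\begin{align*}
\mathcal K_n\frac{R_n}{\delta_n}=a_n\frac{\delta_{n+1}}{\delta_n}\cdot\frac{R_{n+1}}{\delta_{n+1}}+a_{-n}\frac{R_{n-1}}{\delta_{n-1}}.
\end{align*}
The coefficient of $X^{\sigma-n-d+1}$ in this identity is
\begin{align*}
a_{-n-d}\,r_d(n)+a'r_{d-1}(n)+a''r_{d-2}(n)=a_n\frac{\delta_{n+1}}{\delta_n}r_{d-2}(n+1)+a_{-n}r_d(n-1),
\end{align*}
where $a'$ and $a''$ satisfy the bounds in \eqref{tri}. The coefficient of $r_d(n)$ is a unit. The required inequality follows from \eqref{gap} by induction on $d$ and, for each fixed $d$, by induction on $n$.
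\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{mainv}]
The factorizations were constructed in Section \ref{s2}, and their diagonal entries were evaluated in Section \ref{s4}. By \eqref{ldu} and Lemma \ref{integral},
\begin{align*}
v(A_{n+d,n})\ge\rho d=\frac{2\kappa d}{3},\qquad v\bigl((B^{-1})_{n-d,n}\bigr)\ge(\rho-\kappa)d=-\frac{\kappa d}{3}.
\end{align*}
The second bound is linear in the distance $d$ from the diagonal, so it is preserved when a triangular matrix with unit diagonal is inverted. This proves \eqref{bounds}.

Passing to the basis $(cf)^i$ multiplies the $(i,j)$ entry of a matrix by $c^{j-i}$. In that basis, the entries of $A$ and $B$ at distance $d$ from the diagonal have valuations at least $\kappa d(2/3-r)$ and $\kappa d(r-1/3)$, respectively. For $1/3<r<2/3$, both matrices therefore act on $S(r)$ and differ from the identity by operators of norm less than one.
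\end{proof}

\section{Spectral expansions and the partition function} \label{s6}
We return to the notation of Section \ref{s1}. Fix $r$ with $1/3<r<2/3$, and put $e_n=(cf)^n$. The passage from a factorization to an orthonormal eigenbasis is due to Loeffler \cite{loeffler}. We give a short proof of the form that we need.

\begin{lem} \label{diag}
Let $M=ADB$, where $A$ and $B$ are operators on $S(r)$ with $\|A-I\|\le\varepsilon$ and $\|B-I\|\le\varepsilon$ for some $\varepsilon<1$. Suppose that $D$ is diagonal, and that $|D_n|$ decreases strictly to zero. Then $M$ has an orthonormal basis of eigenvectors, and its eigenvalues $\lambda_n$ satisfy $|\lambda_n/D_n-1|\le\varepsilon$.
\end{lem}
\begin{proof}
Write $BA=I+E$, so that $\|E\|\le\varepsilon$. Fix $n$, and consider the complete metric space of vectors $\phi$ with $\phi_n=1$ and $\|\phi-e_n\|\le\varepsilon$. For such a vector, put
\begin{align*}
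\lambda=D_n\bigl(1+(E\phi)_n\bigr),\qquad\phi^*_n=1,\qquad\phi_i^*=\frac{D_i(E\phi)_i}{\lambda-D_i}\quad(i\ne n).
\end{align*}
For $i\ne n$ we have $|\lambda-D_i|=\max(|D_i|,|D_n|)$. Hence $\phi\mapsto\phi^*$ maps the space to itself and has Lipschitz constant at most $\varepsilon$. Its fixed point satisfies $D(I+E)\phi=\lambda\phi$. Thus $\psi_n=A\phi$ is an eigenvector of $M$ with eigenvalue $\lambda$, and $\|\psi_n-e_n\|\le\varepsilon$. The linear map $e_n\mapsto\psi_n$ differs from the identity by an operator of norm less than one, so it is an isometric isomorphism.
\end{proof}

If $M$ has a rational matrix in the basis $f^i$, then its Fredholm determinant has coefficients in $\Q_\ell$. The $\lambda_n$ are its reciprocal roots, and they have distinct valuations, so they lie in $\Q_\ell$.

\begin{proof}[Proof of Corollary \ref{specu}]
By \eqref{rat}, the valuations $v(D_n)$ increase strictly. Theorem \ref{main} and Lemma \ref{diag} give an orthonormal eigenbasis with $\lambda_n\in D_n(1+\ell\Z_\ell)$. Up to a factor in $1+\ell\Z_\ell$, the quotient \eqref{rat} equals $-9(2n-1)^2$ for $\ell=3$ and $5(3n-1)^2(3n-2)^2$ for $\ell=5$. The expressions in the corollary have these quotients, and the initial values $90$ and $315$, up to factors of the same kind.
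\end{proof}

\begin{proof}[Proof of Corollary \ref{specp}]
We have $UV=A(DGD')B'$, where $G=BA'$ satisfies $\|G-I\|\le\varepsilon$ for some $\varepsilon<1$. Gaussian elimination in the basis $e_n$ gives a factorization of matrices $G=G_-G_0G_+$. Here $G_0$ is diagonal, $G_-$ and $G_+$ are lower and upper triangular with unit diagonal, and all entries of $G_0-I$ and $G_\pm-I$ have absolute value at most $\varepsilon$. Then
\begin{align*}
DGD'=(DG_-D^{-1})(DG_0D')(D'^{-1}G_+D').
\end{align*}
Both $|D_n|$ and $|D_n'|$ decrease strictly to zero. The two outer factors are therefore operators on $S(r)$ within $\varepsilon$ of the identity. Lemma \ref{diag} now gives an orthonormal eigenbasis $\psi_n$ for $UV$, with eigenvalues $\Lambda_n\in D_nD_n'(1+5\Z_5)$. From \eqref{rat},
\begin{align*}
v(D_n)&=n+2v\left(\frac{(3n)!}{n!}\right),\\
v(D_n')&=n-1+2v\left(\frac{(6n)!\,n!}{(3n)!\,(2n)!}\right)+v\left(\frac{6n+1}{6n-1}\right),
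\end{align*}
and the sum of these is \eqref{slopes}.

For $m\ge1$, define
\begin{align*}
L_m=(q;q)_\infty\sum_{k=1}^\infty p\left(\frac{25^m(24k-1)+1}{24}\right)q^k.
\end{align*}
The definitions of $U$ and $V$ show that, for any sequence $a(k)$,
\begin{align*}
UV\Bigl((q;q)_\infty\sum_{k\ge0}a(k)q^k\Bigr)=(q;q)_\infty\sum_{k\ge1}a(25k-1)q^k.
\end{align*}
Starting from $a(k)=p(k)$, we obtain $L_1=UV1=5Uf\in S(r)$ and $L_m=(UV)^{m-1}L_1$. Write $L_1=\sum_n\gamma_n\psi_n$ with $\gamma_n\to0$. Then $L_m=\sum_n\gamma_n\Lambda_n^{m-1}\psi_n$. Let $\alpha_n(k)$ be the coefficient of $q^k$ in $\gamma_n\psi_n/(q;q)_\infty$. Since $f\in\Z[[q]]$ and $|c|\le1$, the coefficients in the $q$-expansion of an element of $S(r)$ are bounded by its norm. Hence $|\alpha_n(k)|\le|\gamma_n|$, and comparing coefficients of $q^k$ proves \eqref{exact}.
\end{proof}

\end{document}
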